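\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Minimal triangulations of a three-factor simplotope]{Minimal triangulations of the product of a segment and two simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a minimal triangulation of the simplotope $\Delta^1\times\Delta^k\times\Delta^m$ for all $k$ and $m$. The least number of simplices in a vertex triangulation is
$$
\sum_{r=0}^{k+m}\ \max_s\binom{r}{s}\binom{k+m-r}{k-s},
$$
which equals $2^{2k+1}-\binom{2k+1}{k}$ when $k=m$. Interior vertices cannot reduce this number. Neither can extra vertices on the boundary, as long as one side facet of the prism is free of them. The lower bound comes from deforming the simplotope, which turns the volume of each simplex into a polynomial with coefficients $0,\pm1$. It is attained by an explicit triangulation whose simplices are closed lattice paths on a cylinder. We also show that the product of a segment and two triangles needs exactly $22$ simplices when arbitrary extra vertices are allowed. The previous bounds were $20$ and $26$.
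\end{abstract}

\maketitle

\section{Introduction}

How few simplices are needed to triangulate a product of simplices? Such products are called \emph{simplotopes}. They are the strategy spaces of finite games, and their triangulations are used in simplicial fixed point algorithms \cite{todd76}. They are also the building blocks from which Haiman \cite{haim91} and Orden and Santos \cite{orsa03} assembled small triangulations of cubes.

Throughout, the simplices of a \emph{triangulation} of a polytope meet face-to-face, and its \emph{size} is the number of full-dimensional simplices. A vertex of the triangulation that is not a vertex of the polytope is an \emph{extra vertex}. A \emph{vertex triangulation} has none. The distinction matters: for some $3$-polytopes, interior vertices make a smaller triangulation possible \cite{bbdr00}.

For two factors the answer is classical. All vertex triangulations of $\Delta^k\times\Delta^m$ have size $\binom{k+m}{k}$ (see \cite{ders10}), and Seacrest and Su \cite{sesu18} showed that extra vertices do not help. With three factors, simplices of different volumes appear, and the size depends on the triangulation.

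Few exact results are known from this point on. Minimal vertex triangulations of cubes are known up to dimension seven \cite{huan96}. Orden and Santos \cite{orsa03} minimized a weighted size for the product of a square and a simplex, and their result also gives the minimal vertex triangulations in that family. Seacrest and Su \cite{sesu18}, extending work of Bliss and Su \cite{blsu05} on cubes, set up a linear program that gives lower bounds for products of segments and triangles, with extra vertices allowed. They proved that the product of a square and a triangle needs exactly $10$ simplices. For the next case, $\Delta^1\times\Delta^2\times\Delta^2$, they obtained a lower bound of $20$ and a computer-generated triangulation of size $26$. To our knowledge, no exact result was known for any simplotope with at least three factors of which two have dimension greater than one.

In this paper we treat every product of three simplices in which one factor is a segment. The usual lower bounds compare the volume of the polytope, or of its faces, with the largest volume of a simplex. Our minimal triangulations contain simplices of widely varying volumes, so we replace volume by a different additive quantity. Under it no simplex of a vertex triangulation counts for more than $1$, and every simplex of our triangulation counts for exactly $1$.

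\section{Summary of Results}

Fix integers $k,m\ge1$. We write
$$
P=\Delta^1\times\Delta^k\times\Delta^m,\qquad n=k+m,
$$
so $P$ has dimension $n+1$. It is a prism. Its \emph{bottom} and \emph{top} facets are copies of $\Delta^k\times\Delta^m$, and its other $n+2$ facets are the \emph{side facets}. A simplex of a vertex triangulation has \emph{type $r$} if $r+1$ of its vertices lie in the top facet; here $0\le r\le n$. Put
$$
a_{r,s}=\binom{r}{s}\binom{n-r}{k-s},\qquad
N(k,m)=\sum_{r=0}^{n}\max_s\,a_{r,s}.
$$

\begin{theorem}\label{main}
A minimal vertex triangulation of $P$ has size $N(k,m)$. More precisely, every vertex triangulation has at least $\max_s a_{r,s}$ simplices of type $r$, and there is one that attains this bound for all $r$ at once. The maximum occurs at
$$
s_r=\left\lfloor\frac{(r+1)(k+1)}{n+2}\right\rfloor .
$$
\end{theorem}

The lower bound survives when extra vertices are added, under a mild condition.

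\begin{theorem}\label{extra}
A triangulation of $P$ with extra vertices has size at least $N(k,m)$ in each of the following cases:
\begin{enumerate}
\item[(a)] at least one side facet of $P$ contains no extra vertex;
\item[(b)] $\min(k,m)=1$;
\item[(c)] $k=m=2$.
\end{enumerate}
In particular, for all $k$ and $m$, adding interior vertices never produces a triangulation of size less than $N(k,m)$.
\end{theorem}

Table \ref{values} lists the first values. The standard triangulation of $P$ has size $(n+1)\binom nk$, and the next result shows how much can be saved.

\begin{corollary}\label{closed}
We have
$$
N(k,k)=2^{2k+1}-\binom{2k+1}{k}.
$$
As $\min(k,m)\to\infty$,
$$
\frac{N(k,m)}{(n+1)\binom nk}\sim\sqrt{\frac{\pi(k+m)}{2km}} .
$$
\end{corollary}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|lllll|}\hline
$k\backslash m$ & 1 & 2 & 3 & 4 & 5\\ \hline
1 & 5 (6) & 10 (12) & 16 (20) & 24 (30) & 33 (42)\\
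2 & & 22 (30) & 44 (60) & 75 (105) & 116 (168)\\
3 & & & 93 (140) & 186 (280) & 326 (504)\\
4 & & & & 386 (630) & 772 (1260)\\
5 & & & & & 1586 (2772)\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{\label{values}The minimal size $N(k,m)$, with the size of the standard triangulation in parentheses. For vertex triangulations the first row follows from \cite{orsa03}. The entry $10$ is the value proved in \cite{sesu18} with extra vertices allowed.}
\end{table}

Section \ref{background} fixes coordinates and recalls Sperner labellings. In Section \ref{tools} we attach a polynomial to each simplex and compute the sum of these polynomials over a triangulation. Section \ref{lower} deduces the lower bounds. In Section \ref{loops} we construct a triangulation that meets them, which completes the proofs of Theorem \ref{main} and Corollary \ref{closed}. Section \ref{two-triangles} proves Theorem \ref{extra}(c), and Section \ref{discussion} describes what remains open. No proof uses a computer.

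\section{Background}\label{background}

\subsection*{Coordinates}
We write a point of $P$ as $(t;\mathbf x;\mathbf y)$, where $0\le t\le1$ and the vectors $\mathbf x=(x_0,\dots,x_k)$ and $\mathbf y=(y_0,\dots,y_m)$ are nonnegative with coordinate sum $1$. The side facets are given by $x_i=0$ and by $y_j=0$. The vertices of $P$ are the points
$$
[c,i,j]=(c;\mathbf e_i;\mathbf e_j),\qquad c\in\{0,1\},\quad 0\le i\le k,\quad 0\le j\le m .
$$
We call $[c,i,j]$ a \emph{top} vertex if $c=1$ and a \emph{bottom} vertex if $c=0$.

To compute volumes we drop $x_0$ and $y_0$, and we mark the shortened vectors with a bar. In these \emph{reduced coordinates} $P$ is a full-dimensional polytope in $\R^{n+1}$. The vertices $p_0,\dots,p_{n+1}$ of a simplex are in \emph{positive order} if the matrix with rows $(1,p_q)$ has positive determinant. This determinant is $(n+1)!$ times the volume. Following \cite{blsu05,sesu18}, we call it the \emph{class} of the simplex.

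\subsection*{Sperner Labellings}
Let $\T$ be a triangulation of $P$. A \emph{Sperner labelling} gives each vertex $p$ of $\T$ a label, which is a vertex of the smallest face of $P$ containing $p$. The vertices of $P$ are their own labels. If $p$ has $x_i>0$, then it may be given a label of the form $[c,i,j]$ with that index $i$. The same holds for $y_j>0$ and the index $j$.

Moving each vertex to its label defines a piecewise linear map of degree one from $P$ to itself \cite{dps02}. Bliss and Su \cite{blsu05} used this map to bound the size of triangulations with extra vertices, and we use it for the same purpose.

\subsection*{Barycentric Sums}
We need one standard integral, the Dirichlet density. Let $\lambda$ be uniformly distributed in $\Delta^{n+1}$, and split its $n+2$ coordinates into groups of sizes $d_0,\dots,d_g\ge1$. Then the group sums $u_0,\dots,u_g$ have density
\begin{equation}\label{dirichlet}
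(n+1)!\,\prod_{l=0}^{g}\frac{u_l^{\,d_l-1}}{(d_l-1)!}
\end{equation}
with respect to $du_1\cdots du_g$.

\section{The Class Polynomial}\label{tools}

We deform $P$ by dilating the factor $\Delta^k$ in the top facet only. For $z>0$ let
$$
P(z)=\Big\{(t;\bar{\mathbf x};\bar{\mathbf y})\ :\ 0\le t\le1,\ \ \bar{\mathbf x},\bar{\mathbf y}\ge0,\ \ \sum_{i\ge1}x_i\le1-t+tz,\ \ \sum_{j\ge1}y_j\le1\Big\}.
$$
This convex polytope is a deformed product in the sense of Amenta and Ziegler \cite{amzi99}, and $P(1)=P$. The vertex $v=[c,i,j]$ of $P$ corresponds to the vertex
$$
v(z)=(c;z^c\bar{\mathbf e}_i;\bar{\mathbf e}_j)
$$
of $P(z)$.

Let $L=(v_0,\dots,v_{n+1})$ be a list of vertices of $P$, with repetitions allowed. Its \emph{class polynomial} $D_L(z)$ is the determinant of the matrix with rows $(1,v_q(z))$. Only $k$ columns involve $z$, and they do so linearly, so $D_L$ has degree at most $k$.

\subsection*{The Graph of a List}
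Let $G_L$ be the bipartite multigraph with nodes $X_0,\dots,X_k$, $Y_0,\dots,Y_m$ that has one edge $X_iY_j$ for each entry $[c,i,j]$ of $L$. The edge is a \emph{top edge} if $c=1$. Thus $G_L$ has $n+2$ nodes and $n+2$ edges. Two parallel edges count as a cycle.

An \emph{assignment} is a bijection from edges to nodes that sends each edge to one of its two ends. Its \emph{weight} is the number of top edges sent to $X$-nodes. The determinant expansion below is of a kind familiar from the study of twisted graph Laplacians; see, e.g., \cite{form93}.

\begin{lemma}\label{factor}
Let $G_L$ have $p$ components.
\begin{enumerate}
\item[(i)] If $D_L\ne0$, then each component contains exactly one cycle, and
$$
D_L(z)=\pm\,\frac{z^{e}}{z-1}\prod_{l=1}^{p}\big(z^{\delta_l}-1\big)
$$
for integers $e\ge0$ and $\delta_l\ge1$. Here $\delta_l$ is at most the number of $X$-nodes on the $l$-th cycle.
\item[(ii)] If $p=1$, there are exactly two assignments. If their weights are $\alpha>\beta$, then
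$$
D_L(z)=\pm\big(z^{\beta}+z^{\beta+1}+\dots+z^{\alpha-1}\big).
$$
\item[(iii)] If $p\le2$, every coefficient of $D_L$ is $0$, $1$ or $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the square matrix with rows indexed by edges and columns indexed by nodes, in which the row of $[c,i,j]$ has $z^c$ in column $X_i$, has $1$ in column $Y_j$, and is zero elsewhere. Replace column $X_0$ by the sum of all $X$-columns; its entries become $z^c=1+(z-1)c$. Replace column $Y_0$ by the sum of all $Y$-columns; its entries become $1$. Subtract the second new column from the first. Up to the order of the columns, we now have the matrix that defines $D_L$, with its $t$-column multiplied by $z-1$. Hence
$$
\det A=\pm(z-1)D_L(z).
$$

The nonzero terms in the expansion of $\det A$ correspond to assignments, and one of weight $\alpha$ contributes $\pm z^\alpha$. If an assignment exists, each component has as many edges as nodes, so it contains exactly one cycle. This is automatic when $p=1$.

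Consider such a component. Removing leaves one at a time shows that each edge off the cycle must be sent to its end farther from the cycle. The edges on the cycle are then sent all forward or all backward. So the component has exactly two assignments. They differ by a cyclic permutation of an even number of edges, and therefore have opposite signs. Call their weights $\alpha_l\ge\beta_l$. They agree off the cycle, so $\alpha_l-\beta_l$ is at most the number of $X$-nodes on the cycle.

Since $A$ is block diagonal, $\det A=\pm\prod_l(z^{\alpha_l}-z^{\beta_l})$. This proves (i) and (ii). If $p=2$ and $D_L\neq 0$, then
$$
D_L(z)=\pm z^e\big(z^{\delta_1}-1\big)\big(1+z+\dots+z^{\delta_2-1}\big)
$$
is a difference of two polynomials with coefficients in $\{0,1\}$. This proves (iii).
\end{proof}

In particular, the class $|D_L(1)|$ is nonzero only if $G_L$ is connected, and then it is at most $\min(k,m)+1$. We also record the following fact.

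\begin{lemma}\label{two-cycles}
If $G_L$ contains two disjoint cycles, then the entries of $L$ on these cycles are affinely dependent.
\end{lemma}

\begin{proof}
Around a cycle, the alternating sum of the vectors $(1;c;\mathbf e_i;\mathbf e_j)$ is a multiple of $(0;1;\mathbf 0;\mathbf 0)$. So some nontrivial combination of the two alternating sums vanishes. The cycles share no edge, so this is a nontrivial dependence.
\end{proof}

\subsection*{Summing over a Triangulation}
Let $\T$ be any triangulation of $P$, with a Sperner labelling. For a full-dimensional simplex $\sigma$ of $\T$, list its vertices in positive order and let $L$ be the list of their labels. We write $D_\sigma=D_L$ and $G_\sigma=G_L$. We say that $\sigma$ has \emph{type $r$} if $L$ has $r+1$ top entries. If all entries are top, or all are bottom, then $D_\sigma=0$.

Glazyrin \cite{glaz12} showed that the total volume of the simplices of a given type is the same in every vertex dissection of a prism. Part (a) of the next proposition applies his idea to all the polytopes $P(z)$ at once.

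\begin{proposition}\label{identity}
The following hold for every triangulation of $P$ and every Sperner labelling.
\begin{enumerate}
\item[(a)] For $0\le r\le n$,
$$
\sum_{\sigma\text{ of type }r}D_\sigma(z)=\sum_s a_{r,s}\,z^s .
$$
\item[(b)] Let $d_0,\dots,d_m$ be positive integers with sum $n+2$. The sum of $D_\sigma(1)$ over all $\sigma$ such that each $Y_j$ has degree $d_j$ in $G_\sigma$ is $k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $z>0$. The map
$$
g(t;\bar{\mathbf x};\bar{\mathbf y})=\big(t;(1-t+tz)\bar{\mathbf x};\bar{\mathbf y}\big)
$$
is an orientation-preserving homeomorphism from $P$ onto $P(z)$. It sends each vertex $v$ to $v(z)$ and each facet onto a facet. Let $f:P\to P(z)$ be the map that is affine on each simplex of $\T$ and sends a vertex with label $v$ to $v(z)$.

Suppose a point lies in a facet $\Phi$ of $P$. Then the smallest face of $\T$ containing it lies in $\Phi$, and so do the labels of that face. Thus $f$ and $g$ both map $\Phi$ into the convex set $g(\Phi)$. The straight-line homotopy from $f$ to $g$ therefore maps $\partial P$ into $\partial P(z)$, and $f$ has degree one.

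The image $f(\sigma)$ has volume $|D_\sigma(z)|/(n+1)!$, and $f$ preserves or reverses the orientation of $\sigma$ according to the sign of $D_\sigma(z)$. Counted with these signs, the images cover almost every point of $P(z)$ once. So for each continuous function $\varphi$,
\begin{equation}\label{degree}
\sum_\sigma\frac{D_\sigma(z)}{(n+1)!}\ \mathbb E\,\varphi\Big(\sum_q\lambda_q\,v_q(z)\Big)=\int_{P(z)}\varphi ,
\end{equation}
where $v_0,\dots,v_{n+1}$ are the labels of $\sigma$ and $\lambda$ is uniform in $\Delta^{n+1}$.

For (a), let $\varphi$ range over the functions of $t$ alone. The $t$-coordinate of $\sum_q\lambda_qv_q(z)$ is the sum of the $\lambda_q$ over the top labels, so its density is given by \eqref{dirichlet}. The slice of $P(z)$ at height $t$ has volume $(1-t+tz)^k/(k!\,m!)$. Hence for $0\le t\le1$,
$$
\sum_{r=0}^{n}\frac{t^r(1-t)^{n-r}}{r!\,(n-r)!}\sum_{\sigma\text{ of type }r}D_\sigma(z)
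=\frac{\big((1-t)+tz\big)^k\big((1-t)+t\big)^m}{k!\,m!}.
$$
The polynomials $t^r(1-t)^{n-r}$ are linearly independent, so we may compare their coefficients:
$$
\sum_{\sigma\text{ of type }r}D_\sigma(z)=\frac{r!\,(n-r)!}{k!\,m!}\sum_s\binom ks\binom m{r-s}z^s=\sum_s a_{r,s}z^s .
$$
This holds for all $z>0$, so it is an identity of polynomials.

For (b), take $z=1$ and let $\varphi$ range over the functions of $\mathbf y$ alone. If some $Y_j$ is isolated in $G_\sigma$, then $D_\sigma=0$. For the other simplices, let $d_j(\sigma)$ be the degree of $Y_j$. Then \eqref{dirichlet} and \eqref{degree} give
$$
\sum_\sigma D_\sigma(1)\prod_{j=0}^m\frac{y_j^{\,d_j(\sigma)-1}}{(d_j(\sigma)-1)!}=\frac{(y_0+\dots+y_m)^{k+1}}{k!}
$$
on $\Delta^m$. Both sides are homogeneous of degree $k+1$, and comparing coefficients proves (b).
\end{proof}

\section{The Lower Bound}\label{lower}

Call a simplex $\sigma$ \emph{exceptional} if $D_\sigma\ne0$ and $G_\sigma$ has at least three components.

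\begin{proposition}\label{count}
If a labelled triangulation has no exceptional simplex of type $r$, then it has at least $\max_s a_{r,s}$ simplices of type $r$.
\end{proposition}

\begin{proof}
Fix $s$. By Proposition \ref{identity}(a), the coefficients of $z^s$ in the class polynomials of the simplices of type $r$ add up to $a_{r,s}$. By Lemma \ref{factor}(iii), each of these coefficients is at most $1$.
\end{proof}

\begin{proposition}\label{no-exceptional}
If some side facet of $P$ contains no extra vertex of $\T$, or if $\min(k,m)=1$, then $\T$ has a Sperner labelling with no exceptional simplex.
\end{proposition}

\begin{proof}
Let $\sigma$ be a simplex with $D_\sigma\ne0$. By Lemma \ref{factor}(i), every component of $G_\sigma$ contains a cycle, and hence both an $X$-node and a $Y$-node. So there are at most $\min(k,m)+1$ components. This settles the case $\min(k,m)=1$, for any labelling.

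Now suppose the facet $x_i=0$ contains no extra vertex; a facet $y_j=0$ is handled in the same way. Every extra vertex has $x_i>0$, so we may give it a label of the form $[c,i,j]$ with this index $i$. In $G_\sigma$, all edges that come from extra vertices are then incident to $X_i$. Thus the edges of any component not containing $X_i$ are actual vertices of $\sigma$. If there were two such components, their cycles would give an affine dependence among the vertices of $\sigma$, by Lemma \ref{two-cycles}. So $G_\sigma$ has at most two components.
\end{proof}

A vertex triangulation satisfies the first hypothesis of Proposition \ref{no-exceptional}. The two propositions therefore prove the lower bounds in Theorem \ref{main}, and also parts (a) and (b) of Theorem \ref{extra}.

\section{A Triangulation by Loops}\label{loops}

The standard triangulation of $\Delta^k\times\Delta^m$ is indexed by monotone lattice paths across a rectangle. We close these paths up on a cylinder, which gives each of them one more point. A line running around the cylinder then decides which points go to the top of the prism.

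\subsection*{Crossing Loops}
Put $K=k+1$, $M=m+1$ and $\omega=(K,M)$. The \emph{level} of a point $(a,b)\in\Z^2$ is
$$
h(a,b)=Ma-Kb .
$$
Translation by $\omega$ preserves levels. A point is \emph{high} if $h\ge0$ and \emph{low} if $h<0$. Set $c(a,b)=1$ for high points and $c(a,b)=0$ for low points, and define a vertex of $P$ by
$$
\nu(a,b)=[\,c(a,b),\ a\bmod K,\ b\bmod M\,].
$$

A \emph{loop} is a doubly infinite path in $\Z^2$, with steps $(1,0)$ and $(0,1)$, that is invariant under translation by $\omega$. One period of a loop has $K$ horizontal steps, $M$ vertical steps and $n+2$ points. A horizontal step raises the level by $M$, and a vertical step lowers it by $K$. A loop is \emph{crossing} if it contains both high and low points.

\begin{lemma}\label{strip}
Every crossing loop lies in the strip $S=\{-KM\le h<KM\}$. The map $\nu$ induces a bijection from $S/\Z\omega$ to the vertex set of $P$.
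\end{lemma}

\begin{proof}
From any point of a loop we can reach a translate of any other within one period, so two levels on a loop differ by at most $KM$. A crossing loop has one level that is at least $0$ and one that is at most $-1$. This gives the first claim.

Modulo $\omega$, the points with given residues $(i,j)$ are the points $(i+uK,j)$ with $u\in\Z$. Their levels form an arithmetic progression with difference $KM$. So $S$ contains exactly one high and one low point among them.
\end{proof}

In particular there are finitely many crossing loops. For a crossing loop $\gamma$, let $\sigma_\gamma$ be the convex hull of the $n+2$ vertices in $\nu(\gamma)$.

\begin{theorem}\label{triangulation}
The polytopes $\sigma_\gamma$, one for each crossing loop $\gamma$, are the full-dimensional simplices of a vertex triangulation of $P$.
\end{theorem}

The proof regards $\mathbf x$ and $\mathbf y$ as two subdivisions of a circle and rotates one against the other. This one-parameter family of matchings is known from optimal transport on the circle \cite{dss10}. Here the height $t$ determines the angle of rotation.

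\begin{proof}
A \emph{weighting} of a point $\mathbf u\in P$ is a nonnegative $\omega$-periodic function $w$ on $\Z^2$, supported on some crossing loop, such that the values of $w$ over one period sum to $1$ and $\sum w(q)\nu(q)=\mathbf u$, again summed over one period. By Lemma \ref{strip}, weightings supported on $\gamma$ are the same as expressions of $\mathbf u$ as a convex combination of $\nu(\gamma)$.

We show that every point of $P$ has exactly one weighting. Existence says that the $\sigma_\gamma$ cover $P$. Uniqueness says that each $\nu(\gamma)$ is affinely independent, and that $\sigma_\gamma\cap\sigma_{\gamma'}$ is the convex hull of $\nu(\gamma\cap\gamma')$. So this will prove the theorem.

\smallskip\noindent\emph{Rotations.}
Fix $\mathbf u=(t;\mathbf x;\mathbf y)$. Define real numbers $\xi_a$ and $\eta_b$, for $a,b\in\Z$, by
$$
\xi_0=\eta_0=0,\qquad \xi_{a+1}-\xi_a=x_{a\bmod K},\qquad \eta_{b+1}-\eta_b=y_{b\bmod M}.
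$$
For real $\rho$, let $I(\rho)$ be the largest $a$ with $\xi_a\le\rho$, and let $J(\rho)$ be the largest $b$ with $\eta_b\le\rho$. Both functions are nondecreasing, and
$$
I(\rho+1)=I(\rho)+K,\qquad J(\rho+1)=J(\rho)+M .
$$
For real $\theta$ put $q_\theta(\rho)=\big(I(\rho+\theta),J(\rho)\big)$, and let $w_\theta(q)$ be the length of the set of $\rho$ with $q_\theta(\rho)=q$. Then $w_\theta$ is $\omega$-periodic, and over one period
$$
\sum w_\theta(q)\,\nu(q)=\big(\tau(\theta);\mathbf x;\mathbf y\big),\qquad\text{where}\quad
\tau(\theta)=\int_0^1c\big(q_\theta(\rho)\big)\,d\rho .
$$
The function $c(a,b)$ is nondecreasing in $a$ and nonincreasing in $b$. So the integrand, which has period $1$ in $\rho$, is nondecreasing in $\theta$. Each $w_\theta(q)$ is the length of the intersection of a fixed interval with a sliding one, so $\tau$ is continuous. It equals $0$ for very negative $\theta$ and $1$ for very large $\theta$.

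\smallskip\noindent\emph{Existence.}
Suppose $0<t<1$, and choose $\theta$ with $\tau(\theta)=t$. Both coordinates of $q_\theta(\rho)$ are nondecreasing in $\rho$, so the support of $w_\theta$ is a periodic chain in the coordinatewise order. It can therefore be extended to a loop. Since $0<t<1$, it contains both high and low points, and the loop is crossing. So $w_\theta$ is a weighting of $\mathbf u$. The union of the $\sigma_\gamma$ is closed, so it also contains the points with $t=0$ or $t=1$.

\smallskip\noindent\emph{Every weighting is a rotation.}
Let $w$ be a weighting of $\mathbf u$ supported on the crossing loop $\gamma$. Lay closed intervals $E_q$ of length $w(q)$ end to end along $\R$, one for each point $q$ of $\gamma$, in the order of the path. Some of them may be single points.

The points of $\gamma$ with second coordinate $b$ are consecutive and have total weight $y_{b\bmod M}$. So we may translate the whole arrangement so that their intervals fill $[\eta_b,\eta_{b+1}]$, for every $b$. In the same way, there is a $\theta$ such that the intervals of the points with first coordinate $a$ fill $[\xi_a-\theta,\xi_{a+1}-\theta]$, for every $a$. Hence
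\begin{equation}\label{layout}
E_{(a,b)}\subseteq[\xi_a-\theta,\xi_{a+1}-\theta]\cap[\eta_b,\eta_{b+1}]\qquad\text{for all }(a,b)\in\gamma .
\end{equation}
It follows that $q_\theta(\rho)=q$ for $\rho$ in the interior of $E_q$. Thus $w=w_\theta$ and $\tau(\theta)=t$.

\smallskip\noindent\emph{Uniqueness.}
Suppose two weightings of $\mathbf u$, on crossing loops $\gamma$ and $\gamma'$, give angles $\theta<\theta'$ in this way. Then $\tau(\theta)=\tau(\theta')=t$.

First let $t<1$. Then $\gamma$ has a low point of positive weight. Let $(a,b)$ be the first high point of $\gamma$ after it, and let $\rho_0$ be the left end of $E_{(a,b)}$. For $\rho$ slightly less than $\rho_0$, the point $q_\theta(\rho)$ is low. For the same $\rho$, \eqref{layout} gives
$$
\rho+\theta'>\rho_0+\theta\ge\xi_a\qquad\text{and}\qquad\rho<\rho_0\le\eta_{b+1}.
$$
So $I(\rho+\theta')\ge a$ and $J(\rho)\le b$, and $q_{\theta'}(\rho)$ is high. The integrand has increased on an interval, so $\tau(\theta')>\tau(\theta)$, a contradiction.

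Now let $t=1$. Take a low point $(a,b)$ of $\gamma'$ and a number $\rho_0$ in its interval, so that \eqref{layout} holds with $\theta'$ in place of $\theta$. For $\rho$ slightly greater than $\rho_0$ we have
$$
\rho+\theta<\rho_0+\theta'\le\xi_{a+1}\qquad\text{and}\qquad\rho>\rho_0\ge\eta_b .
$$
So $q_\theta(\rho)$ is low on an interval, and $\tau(\theta)<1$. This is again a contradiction.
\end{proof}

When $k=m$, this triangulation restricts on the top facet to the Dyck path triangulation of Ceballos, Padrol and Sarmiento \cite{ceps15}, up to exchanging the two factors.

\subsection*{Counting the Simplices}
We do not need to enumerate crossing loops. Their number follows from Proposition \ref{identity} and the next lemma.

\begin{lemma}\label{tight}
If $\sigma_\gamma$ has type $r$, then the coefficient of $z^{s_r}$ in $D_{\sigma_\gamma}$ is $1$.
\end{lemma}

\begin{proof}
The edges of $G_{\sigma_\gamma}$ are the $n+2$ points of one period of $\gamma$, and $r+1$ of them are high. Consecutive points share a node and every node is used, so the graph is connected.

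Say that a horizontal step from $(a,b)$ to $(a+1,b)$ \emph{leaves} $X_{a\bmod K}$ and \emph{enters} $X_{(a+1)\bmod K}$. Vertical steps leave and enter $Y$-nodes in the same way. In one period each node is entered once and left once. This gives two assignments.
\begin{itemize}
\item Send each point to the node entered by the step that ends at it. The weight $\alpha$ is the number of horizontal steps that end at high points.
\item Send each point to the node left by the step that starts at it. The weight $\beta$ is the number of horizontal steps that start at high points.
\end{itemize}

Consider a maximal run of consecutive high points. The steps that end at its points lead from a low point to a high point, so together they raise the level. The steps that start at its points lead from a high point to a low point, so together they lower the level. Adding over the runs in one period gives
$$
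M\alpha-K(r+1-\alpha)>0>M\beta-K(r+1-\beta).
$$
Since $K+M=n+2$, this says that
$$
\beta<\frac{(r+1)(k+1)}{n+2}<\alpha .
$$
Hence $\beta\le s_r\le\alpha-1$. By Lemma \ref{factor}(ii), $D_{\sigma_\gamma}=z^\beta+\dots+z^{\alpha-1}$; the sign is positive because the vertices are in positive order. The term $z^{s_r}$ occurs in this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tight} and Proposition \ref{identity}(a), the triangulation of Theorem \ref{triangulation} has exactly $a_{r,s_r}$ simplices of type $r$. By Section \ref{lower}, every vertex triangulation, including this one, has at least $\max_sa_{r,s}$ such simplices. So $a_{r,s_r}$ is the maximum, and the bound is attained for every $r$.
\end{proof}

The proof also gives a test for minimality: a vertex triangulation of $P$ is minimal if and only if, for every $r$, the term $z^{s_r}$ occurs in the class polynomial of each simplex of type $r$.

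\begin{proof}[Proof of Corollary \ref{closed}]
Let $k=m$, so that $s_r=\lfloor(r+1)/2\rfloor$, and write $C_s=\binom{2s}{s}$. The term of $N(k,k)$ with $r=2s$ is $C_sC_{k-s}$, for $0\le s\le k$. The term with $r=2s-1$ is $\frac14C_sC_{k+1-s}$, for $1\le s\le k$. Since $\sum_{s=0}^{l}C_sC_{l-s}=4^l$, the total is
$$
4^k+\tfrac14\big(4^{k+1}-2C_{k+1}\big)=2^{2k+1}-\binom{2k+1}{k}.
$$

For the asymptotic formula, let $0<r<n$, and put $t=r/n$ and $\kappa=km/n$. Write $B(l,j)=\binom ljt^j(1-t)^{l-j}$. Then
$$
\frac{a_{r,s_r}}{\binom nk}=\frac{B(k,s_r)\,B(m,r-s_r)}{B(n,r)} .
$$
Here $s_r$ is within $1$ of $kt$, and $r-s_r$ is within $1$ of $mt$. By Stirling's formula the quotient is
$$
\frac{1+o(1)}{\sqrt{2\pi\kappa\,t(1-t)}}
$$
as $\min(k,m)\to\infty$, uniformly for $t$ in compact subsets of $(0,1)$. For all $0<r<n$ it is at most a constant times $(\kappa\,t(1-t))^{-1/2}$. This follows from the standard bounds $B(l,j)=O\big((lt(1-t))^{-1/2}\big)$ and $B(n,r)^{-1}=O\big((nt(1-t))^{1/2}\big)$. The terms $r=0$ and $r=n$ each contribute $1$, which is negligible. Therefore
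$$
\frac{N(k,m)}{\binom nk}\sim n\int_0^1\frac{dt}{\sqrt{2\pi\kappa\,t(1-t)}}=n\sqrt{\frac{\pi}{2\kappa}},
$$
as claimed.
\end{proof}

\section{The Segment Cross Two Triangles}\label{two-triangles}

We now take $k=m=2$. This is the simplotope called $\Pi(1,2)$ in \cite{sesu18}.

Write $E$ for a horizontal step and $U$ for a vertical step. Up to rotation, a period of a loop is one of four words. Table \ref{words} shows how many crossing loops each word gives. The class of $\sigma_\gamma$ is $\alpha-\beta$, which is the number of steps per period from a low point to a high point. There are $22$ simplices, and their classes add up to $30$, the size of the standard triangulation.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|ccc|}\hline
word & class 1 & class 2 & class 3\\ \hline
$EEEUUU$ & 9 & 0 & 0\\
$EEUEUU$ & 3 & 3 & 0\\
$EEUUEU$ & 3 & 3 & 0\\
$EUEUEU$ & 0 & 0 & 1\\ \hline
\end{tabular}
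\end{center}
\medskip
\caption{\label{words}The $22$ simplices of the loop triangulation of $\Delta^1\times\Delta^2\times\Delta^2$.}
\end{table}

Together with this triangulation, the following result shows that $22$ is the exact minimum. It is part (c) of Theorem \ref{extra}.

\begin{theorem}
Every triangulation of $\Delta^1\times\Delta^2\times\Delta^2$, with any extra vertices, has at least $22$ simplices.
\end{theorem}

\begin{proof}
Choose any Sperner labelling. By Proposition \ref{identity}(a), the class polynomials of the simplices of types $0,1,2,3,4$ add up to
$$
6,\qquad 3+3z,\qquad 1+4z+z^2,\qquad 3z+3z^2,\qquad 6z^2,
$$
respectively. The graph of an exceptional simplex has six nodes and three components, each containing a cycle. So each component is a pair of parallel edges. Since $D_\sigma\neq0$, one edge of each pair is top and the other is bottom. An exceptional simplex therefore has type $2$, and $D_\sigma(1)=0$.

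Suppose there are at most $21$ simplices. By Proposition \ref{count}, the types $0,1,3,4$ account for at least $6+3+3+6=18$ of them, so at most three have type $2$. Proposition \ref{count} then shows that one of these is exceptional. The values $D_\sigma(1)$ in type $2$ add up to $6$, and none exceeds $3$. So there are exactly two further simplices of type $2$, and both have $D_\sigma(1)=3$.

It follows that the types $0,1,3,4$ have exactly $6,3,3,6$ simplices and that there are no others. For the sums above to hold, each of these $18$ class polynomials must have a coefficient equal to $+1$. By Lemma \ref{factor}, a class polynomial with a positive coefficient has $D_\sigma(1)\ge0$. Hence $D_\sigma(1)\ge0$ for every simplex of the triangulation.

By Lemma \ref{factor}(i), the cycle of a simplex with $D_\sigma(1)=3$ passes through all three $X$-nodes. Its graph is then a hexagon, in which every $Y_j$ has degree $2$. We have two such simplices, so the sum in Proposition \ref{identity}(b) for $(d_0,d_1,d_2)=(2,2,2)$ is at least $6$. But that sum equals $3$, a contradiction.
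\end{proof}

\section{Discussion}\label{discussion}

Theorem \ref{extra} leaves one case open. When $\min(k,m)\ge2$ and $\max(k,m)\ge3$, we have not excluded a triangulation of size less than $N(k,m)$ that has an extra vertex on every side facet. Our proof can fail there because of exceptional simplices. A graph with $p\ge3$ components can have a class polynomial such as $(z-1)^{p-1}$, and Lemma \ref{factor} then bounds the coefficients only by $2^{p-2}$. For $k=m=2$ we removed this difficulty with a second identity, but we do not know how to do so in general.

Our lower bound also needs the simplices to meet face-to-face, since otherwise the map $f$ in Proposition \ref{identity} need not be continuous. So, unlike the bounds of \cite{blsu05,sesu18}, it says nothing about covers or dissections. Now that the minimal vertex triangulations are known, this family is a natural place to look for a dissection of a simplotope that is smaller than all of them.

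Finally, the deformation of Section \ref{tools} makes sense for any simplotope. One may dilate a factor by an amount that depends affinely on another factor, and the class becomes a polynomial in several variables. For $\Delta^a\times\Delta^k\times\Delta^m$ with $a\ge2$, the graph of a simplex has $a$ independent cycles instead of one. We have neither a sharp bound on the coefficients nor an analogue of the loop triangulation in that case. The first example to settle would be the product of three triangles, for which \cite{sesu18} gives a lower bound of $50$.

\end{document}
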